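\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{bgw}{Baker--Gammel--Wills Conjecture (1961)}

\title[Lubinsky's counterexample]{A short proof of Lubinsky's counterexample
to the Baker--Gammel--Wills (Pad\'e) conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lubinsky disproved the conjecture of Baker, Gammel and Wills with the
Rogers--Ramanujan continued fraction: for an explicit $q$ of modulus one, no
subsequence of its convergents converges locally uniformly in $|z|<0.46$ away
from the poles. His proof evaluates a polynomial of degree $50$ at millions of
points. We give a short, self-contained proof whose numerical part is an
approximate factorization of one real polynomial of degree $9$, and can be
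checked with a pocket calculator. The proof also lowers $0.46$ to $0.42$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $f$ is analytic at $0$. Its Pad\'e approximant $[m/n]$ is the
rational function $P/Q$ determined by
\[
\deg P\le m,\qquad \deg Q\le n,\qquad Q\not\equiv0,\qquad
(fQ-P)(z)=O(z^{m+n+1}).
\]
An approximant can have poles where $f$ has none, so the whole sequence
$\{[n/n]\}$ need not converge. It was long hoped that discarding some of its
terms would always cure this \cite{BGW}.

\begin{bgw}
If $f$ is meromorphic in the unit disc and analytic at $0$, then some
subsequence of $\{[n/n]\}$ converges to $f$ uniformly on every compact subset
of the disc that contains no pole of $f$.
\end{bgw}

Lubinsky \cite{L} refuted the conjecture. For $q$ not a root of unity, put
$(q;q)_k:=(1-q)\cdots(1-q^k)$ and
\[
G_q(z):=\sum_{k=0}^\infty\frac{q^{k^2}}{(q;q)_k}z^k,\qquad
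H_q(z):=\frac{G_q(z)}{G_q(qz)}.
\]
The continued fraction of $H_q$ is that of Rogers and Ramanujan, with convergents
\[
\frac{\mu_n}{\nu_n}(z)=1+\frac{qz|}{|1}+\frac{q^2z|}{|1}+\cdots+\frac{q^nz|}{|1}.
\]
As usual, the polynomials $\mu_n$ and $\nu_n$ are the solutions of
\begin{equation}\label{rec}
y_n=y_{n-1}+q^nz\,y_{n-2},\qquad n\ge1,
\end{equation}
with $\mu_{-1}=\mu_0=\nu_0=1$ and $\nu_{-1}=0$. We prove the following.

\begin{theorem}\label{main}
Let
\begin{equation}\label{q}
q:=e^{2\pi i\tau},\qquad \tau:=\frac{2}{99+\sqrt5}.
\end{equation}
The function $H_q$ is analytic at $0$ and meromorphic in the unit disc. If
$0.42\le\rho\le1$, then no subsequence of $\{\mu_n/\nu_n\}$ converges uniformly
on every compact subset of $\{|z|<\rho\}$ that contains no pole of $H_q$. In
particular, this applies to the Pad\'e approximants $\{[n/n]\}$ and
$\{[n+1/n]\}$ of $H_q$.
\end{theorem}

The case $\rho=0.46$ is the main theorem of \cite{L}.

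The proof rests on one observation: after a rotation of the variable, each
$\nu_n$ is a real polynomial. We use it twice. First, the poles of each
convergent are symmetric about a line through $0$, and a convergent subsequence
would pass this symmetry on to the poles of $H_q$. Second, the single real
polynomial obtained from $\nu_{19}$ locates the two poles of $H_q$ nearest to
$0$, and they have no such symmetry.

Section 2 reviews earlier work and states the two results behind this argument.
Section 3 contains an estimate and two identities for $G_q$. The results of
Section 2 are proved in Section 4, and Theorem \ref{main} in Section 5. Section
6 shows that the radius $0.42$ is close to the best possible.

\section{The continued fraction for $H_q$}

Knopfmacher and Lubinsky \cite{KL} gave numerical evidence that $H_q$ is a
counterexample for suitable $q$. In \cite{L}, Lubinsky found the subsequential
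limits of $\nu_n$, and used them to reduce the problem to an asymmetry of the
zeros of $G_q$. He then counted the zeros of the partial sum of degree $50$ by
numerical integration on three circles, with up to $2\times10^7$ nodes. The
errors were controlled by an inequality of Duffin--Schaeffer type and by
Favard's estimate. Buslaev \cite{B1} gave a different counterexample, algebraic
and analytic in the unit disc; it does not yield Theorem \ref{main}. He also
proved \cite{B2} that for every irrational $\tau$, the function $H_q$ is
meromorphic in the unit disc, and the fraction converges there off the circles
about $0$ that pass through poles. None of these results is assumed below.

From now on $q$ is given by \eqref{q}, and we write $G=G_q$, $H=H_q$. Set
\[
\omega:=e^{\pi i\tau},\qquad f^*(z):=\overline{f(\bar z)},\qquad
M(r):=\sum_{k=0}^\infty\frac{r^k}{|(q;q)_k|}.
\]
Thus $\omega^2=q$. Lemma \ref{bound} will show that $M(r)$ is finite for $r<1$.
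With $\sigma_j:=\sin j\pi\tau$, define the real numbers and real polynomials
\begin{equation}\label{p}
C_{m,k}:=\frac{\sigma_m\sigma_{m-1}\cdots\sigma_{m-k+1}}
{\sigma_1\sigma_2\cdots\sigma_k},\qquad
p_n(x):=\sum_{0\le k\le n/2}C_{n-k,k}\,x^k,
\end{equation}
where $C_{m,0}:=1$.

\begin{theorem}\label{real}
Let $n\ge0$.

{\rm(a)} We have $\nu_n(z)=p_n(\omega^{n+2}z)$.

{\rm(b)} If $g(x):=G(\omega^{-n}x)$, then
\[
|p_n(x)-g(x)g^*(x)|\le r^{n+1}M(r)^2,\qquad |x|\le r<1.
\]
\end{theorem}

Part (a) is the classical formula for $\nu_n$ (see \cite{Hi}), with the Gaussian
binomial coefficients written in terms of sines. Part (b) is a quantitative form
of Lubinsky's limit relation \cite[(2.16)]{L}. He lets $n$ tend to infinity to
learn about $\nu_n$ from $G$. We fix $n=19$ to learn about $G$ from $\nu_n$.

\begin{theorem}\label{sym}
Let $0<\rho<1$, and let $\mathcal P$ be the set of poles of $H$ in
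$\mathcal A:=\{|z|<\rho\}$. If a subsequence of $\{\mu_n/\nu_n\}$ converges
uniformly on every compact subset of $\mathcal A\setminus\mathcal P$, then
$\mathcal P$ is symmetric about a line through $0$.
\end{theorem}

This criterion is Lubinsky's \cite[\S7, step (I)]{L}. Our proof needs no
asymptotics for $\nu_n$.

\section{Preliminaries}

We begin with the size of $G$. As in \cite{L}, the tool is an identity used by
Hardy and Littlewood \cite{HL}.

\begin{lemma}\label{bound}
We have $M(r)<\infty$ for $0\le r<1$, and $M(0.42)<50$. Hence $G$ is analytic
in the unit disc, and $H$ is meromorphic there with $H(0)=1$.
\end{lemma}

\begin{proof}
The formal power series
\[
\sum_{k\ge0}\frac{z^k}{(q;q)_k}\qquad\text{and}\qquad
\exp\sum_{j\ge1}\frac{z^j}{j(1-q^j)}
\]
are equal, because both satisfy $(1-z)e(z)=e(qz)$ and $e(0)=1$, and these
conditions determine the coefficients. As the Maclaurin coefficients of $\exp$
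are positive,
\begin{equation}\label{logM}
\log M(r)\le\sum_{j\ge1}\frac{r^j}{j|1-q^j|}.
\end{equation}
Let $\alpha:=1/\tau=(99+\sqrt5)/2$ and $\alpha':=(99-\sqrt5)/2$. Given $j\ge1$,
let $m$ be the integer nearest to $j\tau$. Then $0\le m\alpha'\le m\alpha\le2j$,
so $|j-m\alpha'|\le j$. The product
\[
(j-m\alpha)(j-m\alpha')=j^2-99jm+2449m^2
\]
is a nonzero integer. Therefore $|j\tau-m|\ge\tau/j$, and
\[
j|1-q^j|\ge4j|j\tau-m|\ge4\tau>1/13.
\]
So \eqref{logM} is finite for $r<1$.

Now let $r=0.42$. We have $|1-q|>0.124$, and $|1-q^j|\ge|1-q^2|>0.247$ for
$2\le j\le25$. Also $\sum_{j\ge2}r^j/j=-\log(1-r)-r<0.125$. Hence
\[
\log M(0.42)\le\frac{0.42}{0.124}+\frac{0.125}{0.247}
+13\,\frac{0.42^{26}}{0.58}<3.9<\log50.\qedhere
\]
\end{proof}

The next lemma is the standard comparison of solutions of a second order
recurrence. The identity $W=1$ in its proof is \cite[Lemma 6.3]{L}, proved there
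by the $q$-binomial theorem.

\begin{lemma}\label{ident}
For $n\ge-1$ and $|z|<1$, put
\[
v_n(z):=(-z)^{n+1}q^{(n+1)(n+2)/2}G(q^{n+2}z).
\]
Then
\begin{align}
\mu_n(z)G(qz)-\nu_n(z)G(z)&=v_n(z),\label{err}\\
G(qz)G^*(q^{n+1}z)-\nu_n(z)&=G^*(z)v_n(z).\label{prod}
\end{align}
Moreover, the poles of $H$ are exactly the zeros of $G(qz)$.
\end{lemma}

\begin{proof}
Comparison of coefficients gives the first of the equations
\begin{equation}\label{fe}
G(z)=G(qz)+qzG(q^2z),\qquad G^*(qz)=G^*(z)+zG^*(z/q),
\end{equation}
and the second follows by conjugation. Let
\[
W(z):=G(z)G^*(z)+zG(qz)G^*(z/q).
\]
By \eqref{fe},
\begin{align*}
W(qz)&=G(qz)G^*(qz)+qzG(q^2z)G^*(z)\\
&=G(qz)\bigl[G^*(z)+zG^*(z/q)\bigr]+\bigl[G(z)-G(qz)\bigr]G^*(z)=W(z).
\end{align*}
Since $q$ is not a root of unity, $W$ is the constant $W(0)=1$. In particular
$G(z)$ and $G(qz)$ have no common zero, which proves the last assertion.

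Replacing $z$ by $q^nz$ in \eqref{fe} shows that $v_n(z)$ and $G^*(q^{n+1}z)$
satisfy \eqref{rec}. So it is enough to check \eqref{err} and \eqref{prod} for
$n=-1$ and $n=0$. For $n=-1$ both are trivial. For $n=0$ they are the first
equation in \eqref{fe} and the equation $W(qz)=1$.
\end{proof}

We record two consequences. Induction in \eqref{rec} gives
$\deg\mu_n\le(n+1)/2$ and $\deg\nu_n\le n/2$, while \eqref{err} gives
$\nu_nH-\mu_n=O(z^{n+1})$. Thus
\begin{equation}\label{pade}
\mu_{2n}/\nu_{2n}=[n/n],\qquad \mu_{2n+1}/\nu_{2n+1}=[n+1/n].
\end{equation}
Induction also gives $\nu_n(0)=1$ and
$\mu_n\nu_{n-1}-\mu_{n-1}\nu_n=(-1)^{n-1}q^{n(n+1)/2}z^n$. So $\mu_n$ and $\nu_n$
are coprime, and the poles of $\mu_n/\nu_n$ are exactly the zeros of $\nu_n$.

\section{Proof of Theorems \ref{real} and \ref{sym}}

\begin{proof}[Proof of Theorem \ref{real}]
(a) The identity $\sigma_m=\omega^{-k}\sigma_{m-k}+\omega^{m-k}\sigma_k$ gives
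\[
C_{m,k}=\omega^{-k}C_{m-1,k}+\omega^{m-k}C_{m-1,k-1},\qquad 1\le k\le m,
\]
where $C_{k-1,k}=0$. Take $m=n-k$ and multiply by $\omega^{(n+2)k}z^k$. Summing
over $k$, we find that $p_n(\omega^{n+2}z)$ satisfies \eqref{rec} for $n\ge2$.
Finally $p_0=p_1=1=\nu_0=\nu_1$.

(b) Put $x=\omega^{n+2}z$. Then $G(qz)=g(x)$ and $G^*(q^{n+1}z)=g^*(x)$, so the
left side of \eqref{prod} is $g(x)g^*(x)-p_n(x)$. The right side has modulus at
most $r^{n+1}M(r)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Let $n$ run through the subsequence. After thinning it, we may assume that
$q^{n+2}\to\beta$, with $|\beta|=1$. Each compact subset of
$\mathcal A\setminus\mathcal P$ is free of poles of $\mu_n/\nu_n$ for large $n$,
and the limit is analytic. Since $\mu_n/\nu_n-H=O(z^{n+1})$, the limit has the
same Maclaurin series as $H$. It therefore equals $H$ on the connected set
$\mathcal A\setminus\mathcal P$.

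Let $a\in\mathcal P$, and take any small closed disc about $a$. If infinitely
many of our convergents had no pole in this disc, the maximum principle would
bound them uniformly there, and $H$ would be bounded near $a$. Hence $\nu_n$ has
a zero $a_n$ with $a_n\to a$.

Since $p_n$ is real, Theorem \ref{real}(a) shows that $\overline{q^{n+2}a_n}$ is
also a zero of $\nu_n$. Thus $\overline{\beta a}\in\mathcal A$ is a limit of
poles of the convergents, and so lies in $\mathcal P$. The map
$z\mapsto\overline{\beta z}$ is a reflection in a line through $0$, and we have
shown that it preserves $\mathcal P$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{bound}, Theorem \ref{sym} and \eqref{pade}, it remains to show that
the poles of $H$ in $|z|<0.42$ are not symmetric about any line through $0$.
(Convergence for a larger $\rho$ would imply convergence for $\rho=0.42$.) Let
$g(x):=G(\omega^{-19}x)$. There are three steps.

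\smallskip
(I) We approximate $gg^*$ within $10^{-4}$ by an explicitly factored polynomial
$F$.

(II) We show that $|F|>10^{-4}$ outside four small discs.

(III) We apply Rouch\'e's theorem and read off the poles of $H$.

\subsection*{(I) The factorization}
Let $F:=Q_1Q_2S$, where
\begin{align*}
Q_1(x)&:=1+4.49307x+9.05088x^2,\\
Q_2(x)&:=1+4.6384x+6.01275x^2,\\
S(x)&:=1+5.360486x+10.043385x^2+7.792593x^3+2.295047x^4+0.172292x^5.
\end{align*}
The table gives the coefficients of $x^k$, rounded to the last place shown. The
two middle columns come from multiplying out, and the last from \eqref{p}.
\[
\begin{array}{c|r|r|r}
k& Q_2S\quad\ & F\qquad & p_{19}\quad\ \\ \hline
1& 9.9988860& 14.49196& 14.49196\\
2& 40.9202133& 94.89679& 94.89679\\
3& 86.6090922& 360.96519& 360.96519\\
4& 98.8285735& 858.33323& 858.33322\\
5& 57.6725516& 1285.60475& 1285.60473\\
6& 14.5987031& 1168.21107& 1168.21108\\
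7& 1.0359487& 588.61629& 588.61628\\
8& & 136.78570& 136.78570\\
9& & 9.37625& 9.37627
\end{array}
\]
So $F$ and $p_{19}$ have the same constant term, and their other coefficients
differ by at most $3\times10^{-5}$. By Theorem \ref{real}(b) and Lemma
\ref{bound}, for $|x|\le0.42$,
\begin{equation}\label{close}
|gg^*-F|\le0.42^{20}\cdot50^2+3\times10^{-5}\cdot\frac{0.42}{0.58}
<(7.3+2.2)\times10^{-5}<10^{-4}.
\end{equation}

\subsection*{(II) A lower bound for $F$}
The quintic $S$ takes the rounded values
\[
\begin{array}{c|ccccc}
x&-0.42&-0.5&-1&-2&-3\\ \hline
S(x)&0.01207&-0.0054&0.013&-0.68&8.9
\end{array}
\]
and tends to $-\infty$ as $x\to-\infty$. All five of its zeros therefore lie in
$(-\infty,-0.42)$. On $|x|\le0.42$, each linear factor of $S$ has least modulus
at $-0.42$. Hence
\begin{equation}\label{S}
|S(x)|\ge S(-0.42)>0.012,\qquad |x|\le0.42.
\end{equation}

The zeros of $Q_j$ are $\zeta_j$ and $\bar\zeta_j$, where to four decimals
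\begin{align*}
\zeta_1&=-0.2482+0.2211i,& |\zeta_1|&=0.3324,\\
\zeta_2&=-0.3857+0.1324i,& |\zeta_2|&=0.4078.
\end{align*}
The distances from any one of these four zeros to the other three, in increasing
order, exceed $0.163$, $0.264$ and $0.379$. Draw the open disc of radius $0.012$
about each zero. The four discs are disjoint, and their closures lie in
$|x|<0.42$. The leading coefficient of $Q_1Q_2$ exceeds $54$, so on the boundary
of each disc
\[
|Q_1Q_2|>54\cdot0.012\cdot0.15\cdot0.25\cdot0.36>0.0087.
\]
By the maximum principle for $1/(Q_1Q_2)$, the same bound holds everywhere
outside the discs. With \eqref{S}, this gives
\begin{equation}\label{far}
|F(x)|>0.0087\cdot0.012>10^{-4}
\end{equation}
whenever $|x|\le0.42$ and $x$ lies in none of the four discs.

\subsection*{(III) The poles of $H$}
By \eqref{close}, \eqref{far} and Rouch\'e's theorem, $gg^*$ has one simple zero
in each disc, and no other zero in $|x|\le0.42$. The zeros of $g^*$ are the
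conjugates of those of $g$. So $g$ has exactly two zeros $u_1,u_2$ in
$|x|\le0.42$, and $u_j$ is within $0.012$ of $\zeta_j$ or $\bar\zeta_j$. It
follows that
\[
|u_1|<0.35,\qquad 0.39<|u_2|<0.42,\qquad
\Bigl|\frac{\operatorname{Im}u_2}{\operatorname{Re}u_2}\Bigr|<\frac12<
\Bigl|\frac{\operatorname{Im}u_1}{\operatorname{Re}u_1}\Bigr|.
\]
Now $G(qz)=g(\omega^{21}z)$. By Lemma \ref{ident}, the poles of $H$ in $|z|<0.42$
are the two points $b_j:=\omega^{-21}u_j$. Their moduli differ, so a reflection
in a line through $0$ that preserves $\{b_1,b_2\}$ must fix both. This is
impossible, since $u_1$ and $u_2$ do not lie on one line through $0$. Theorem
\ref{main} is proved. \qed

\medskip
\noindent\emph{Remark.}
We found $Q_1$ and $Q_2$ by rotating the approximate zeros of $G$ printed in
\cite[\S7]{L} and refining them by long division. The proof does not depend on
their origin. Checking step (I) takes two polynomial multiplications and the
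sines $\sigma_1,\dots,\sigma_{18}$ to ten significant digits.

\section{Conclusions}

Theorem \ref{main} fails for $\rho\le|b_2|$, as one can also see from
\cite[Theorem 2.4]{L}. Indeed, choose a sequence of $n$ along which
$q^{n+1}\to\beta:=\overline{qb_1}/b_1$. By \eqref{prod}, $\nu_n$ tends locally
uniformly to $G(qz)G^*(\beta z)$, whose only zero in $|z|<|b_2|$ is $b_1$. Then
\eqref{err} shows that $\mu_n/\nu_n\to H$ locally uniformly in this disc with
$b_1$ removed. So $0.42$ cannot be replaced by $0.39$, and any proof of the
theorem must in effect detect the second pole.

Lubinsky \cite[Problem 8.3(iii)]{L} asked for a proof of the asymmetry that uses
no numerical package. Section 5 provides one for his value of $q$, although it
still involves explicit arithmetic. It does not settle his Problem 8.3(ii), which
asks whether the asymmetry holds for every $q$ on the unit circle for which $G_q$
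has a positive radius of convergence.

\end{document}
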